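\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\emu}{\varepsilon_\mu}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

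\title[Optimal rates of splitting methods for deep water]{Optimal convergence rates of splitting methods for deep water with bathymetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the splitting between transport and dispersion that Bouharguane and Melinand introduced for the Saut-Xu system over a nonflat bottom. They proved that the Lie method has order one for data of integer regularity $N\geq7$, with a loss of four derivatives. We treat every real regularity $s>3/2$ and prove that, with a loss of $\sigma$ derivatives, the Lie and Strang methods have the orders $\min(1,4\sigma/5)$ and $\min(2,4\sigma/5)$. Then we show that these orders are optimal for every bottom, and exact for generic data. The error estimates hold on long time intervals, uniformly in the limit of large depth. For smoother data, the error is moreover proportional to the steepness, up to a remainder of higher order.
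\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the problem}

Water waves of small steepness can be described by models that keep the exact dispersion relation and only the quadratic nonlinear terms. Saut and Xu \cite{SX} turned the model of Matsuno \cite{Ma} into a symmetrizable system, and Bouharguane and Melinand \cite{BM} added a variable bottom. In their system, the elevation $\zeta(t,x)$ and the velocity $v(t,x)$, $x\in\R$, satisfy
\begin{equation}\label{SX}
\left\{\begin{aligned}
&\partial_t\zeta-\cH v+\kappa\Big(\tfrac12v\zeta_x+\tfrac12\cH(v\cH\zeta_x)+\cH(\zeta\cH v_x)+\zeta v_x\Big)=\beta\sqrt\mu\,\partial_xB_\mu v,\\
&\partial_tv+\zeta_x+\tfrac{3\kappa}2vv_x-\tfrac\kappa2\zeta_x\cH\zeta_x-\tfrac\kappa2v\cH^2v_x=0 .
\end{aligned}\right.
\end{equation}
Here $\varepsilon$, $\mu$, $\beta$ measure the nonlinearity, the shallowness and the size of the topography $b$. The steepness is $\kappa=\varepsilon\sqrt\mu$, and
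\[
\cH=-i\tanh(\sqrt\mu D),\qquad B_\mu=\sech(\sqrt\mu D)\,b\,\sech(\sqrt\mu D).
\]
With $J=1+\cH^2=\sech^2(\sqrt\mu D)$, the method of \cite{BM} alternates between the transport system
\begin{equation}\label{transport}
\partial_t\zeta+\tfrac\kappa2(Jv)\zeta_x=0,\qquad \partial_tv+\tfrac{3\kappa}2vv_x=0,
\end{equation}
and the dispersive system
\begin{equation}\label{dispersive}
\left\{\begin{aligned}
&\partial_t\zeta-\cH v+\kappa\Big(\tfrac12\cH(v\cH\zeta_x)+\cH(\zeta\cH v_x)+\zeta v_x-\tfrac12\zeta_x\cH^2v\Big)=\beta\sqrt\mu\,\partial_xB_\mu v,\\
&\partial_tv+\zeta_x-\tfrac\kappa2\zeta_x\cH\zeta_x-\tfrac\kappa2v\cH^2v_x=0 .
\end{aligned}\right.
\end{equation}
Let $\Phi^t$, $\Phi^t_\cA$, $\Phi^t_\cD$ be the flows of \eqref{SX}, \eqref{transport}, \eqref{dispersive}. The Lie and Strang methods with time step $\tau$ are
\[
\cY_1^\tau=\Phi_\cA^\tau\Phi_\cD^\tau,\qquad \cY_2^\tau=\Phi_\cA^{\tau/2}\Phi_\cD^\tau\Phi_\cA^{\tau/2}.
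\]
No frequency filter is applied. For $U=(\zeta,v)$ we write $U_m^n=(\cY_m^\tau)^nU_0$ and $t_n=n\tau$. The natural scale of spaces is $X^s=H^{s+1/2}\times H^s$.

\medskip

The main result of \cite{BM}, Theorem 4.6, concerns an integer $N\geq7$, data in $X^N$, and $\mu$ in a compact subset of $(0,\infty)$. It states that $U_1^n-U(t_n)=O(\tau)$ in $X^{N-4}$ for times of order $1/\max(\varepsilon,\beta)$. It is also observed there that the proof can be adapted to the Strang method. We know of no later improvement for this system.

More is known for scalar equations with a Burgers nonlinearity; see Holden, Karlsen, Risebro and Tao \cite{HKRT}, Holden, Lubich and Risebro \cite{HLR}, and Rousset and Schratz \cite{RS} for rough solutions of the KdV equation. For a dispersion of order at most one, Tokumasu \cite{To} obtained the first order with a loss of one derivative and the second order with a loss of three, the error being measured in $H^r$ with $r>3/2$. Alama Bronsard, Court\`es and Melinand \cite{ACM} recently reached the first order with a loss of one derivative for perturbations of the Benjamin-Ono equation, using its integrability. In all these works one of the two subproblems is linear. Here both are quasilinear systems, and the scalar loss of one derivative turns out to be false.

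\medskip

We determine the exact order of both methods. For data in $X^s$ with $s>3/2$, and for $0\leq r\leq s$, we prove in Theorem \ref{main} that
\begin{equation}\label{rate}
|U_m^n-U(t_n)|_{X^r}\leq C\tau^{\min(m,\,4(s-r)/5)},\qquad m=1,2,
\end{equation}
on the long time scale of \cite{BM}. Theorem \ref{sharp} shows that no larger exponent is possible, whatever the bottom, and that the exponent is exact for generic data. Hence \emph{the Lie method has order one if and only if $s-r\geq5/4$, and the Strang method has order two if and only if $s-r\geq5/2$}. In particular the Lie method has order one in the energy space $X^0$ for every $s>3/2$.

Our constants do not depend on an upper bound for $\mu$, nor on a lower bound when the bottom is flat. Furthermore, if $s-r\geq3$, Theorem \ref{steep} gains a factor $\varepsilon\max(1,\sqrt\mu)$ on the leading term of the error. Under the assumptions of \cite{BM}, it replaces $O(\tau)$ by $O(\varepsilon\tau+\tau^6)$. We only consider the time discretization, and we do not treat the limit $\mu\to0$ over a nonflat bottom.

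\medskip

The exponent $4/5$ has the following origin. At a frequency $\lambda\gg1$, the two components of \eqref{SX} travel with the speeds $0$ and $2\kappa v$, and they are coupled by a term of size $\lambda^{1/2}$. The speeds coincide where $v=0$. At such a point, however, the two substeps still move $\zeta$ back and forth with the speed $\kappa Jv/2$, which need not vanish since $J$ is nonlocal. This changes the coupling by a relative amount $(\tau\lambda)^2$, and the resulting phase error $\tau^2\lambda^{5/2}$ is of order one for $\lambda=\tau^{-4/5}$.

Several tools are borrowed. The symmetrizer, and the cancellation behind the energy estimates, are those of \cite{SX,BM}. Controlling a high norm of the iterates by a low one comes from \cite{HKRT,HLR}. The regularization of the data goes back to Bona and Smith \cite{BS}; see also \cite{ABITZ}. Integral formulas for the defect of a splitting are used in \cite{DT}. The conjugacy of the Lie and Strang methods is classical, and Layden \cite{La} used it to improve error bounds for matrix exponentials. The proof of Theorem \ref{steep} uses a corrector in the spirit of \cite{WHT}, and bounds of that type are due to Bao, Cai and Feng \cite{BCF} for semilinear equations.

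\medskip

Section \ref{s2} describes the structure of the three systems and constructs their flows. Section \ref{s3} contains the stability and commutator estimates. The upper bounds are proved in Section \ref{s4} and the lower bounds in Section \ref{s5}. Two auxiliary lemmas are gathered in an appendix.

\subsection{Notations and assumptions}

\begin{itemize}
\item We set $h=\sqrt\mu$, $\emu=\varepsilon\max(1,h)$ and $\delta=\max(\emu,\beta)$. We take $\varepsilon>0$, $\mu>0$, $\beta\geq0$ and $b$ real, and assume that, for some $M\geq1$,
\begin{equation}\label{hyp}
\delta\leq M,\qquad |b|_{L^\infty}\leq M,\qquad \mu\geq1/M\ \text{ unless }\beta=0 .
\end{equation}
\item $D=-i\partial_x$, $\jb\xi=(1+\xi^2)^{1/2}$, and $\Pi_\lambda$ is the projection on $|\xi|\leq\lambda$. The norm and scalar product of $H^k(\R)$, $k$ real, are $|\cdot|_k$ and $(\cdot,\cdot)_k$. The Fourier transform is normalized so that products become convolutions.
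\item $g(\xi)=(\xi/\tanh h\xi)^{1/2}$ and $\omega(\xi)=\xi/g(\xi)$. Elementary calculus gives
\begin{equation}\label{g}
\max(|\xi|,h^{-1})\leq g^2\leq|\xi|+h^{-1},\qquad |(g^2)'|\leq1,\qquad |\omega|\leq|\xi|^{1/2}.
\end{equation}
\item We equip $X^k$ with the norm $|U|_{X^k}^2=|g(D)\zeta|_k^2+|v|_k^2$. Its square is equivalent to the energy of \cite{BM}, uniformly in $\mu$. The uniformity in $\mu$ of our results refers to this norm.
\item We fix $s>3/2$ and $s_0\in(3/2,\min(s,2))$, and write $k_*=\max(s_0,k+1)$.
\item The bracket of two vector fields is $[F,G](u)=F'(u)G(u)-G'(u)F(u)$.
\item Until Section \ref{s5}, constants depend on $\varepsilon,\mu,\beta,b$ only through $M$.
\end{itemize}

\section{The Saut-Xu system}\label{s2}

We use the unknown $u=(p,v)$, where $p=g(D)\zeta$. Thus $|u|_k=|U|_{X^k}$ and $\zeta_x=i\omega(D)p$. Systems \eqref{transport}, \eqref{dispersive} and \eqref{SX} are generated by the vector fields
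\[
\cA(u)=\tfrac12Q_\cA(u,u),\qquad \cD(u)=Lu+Ku+\tfrac12Q_\cD(u,u),\qquad \cF=\cA+\cD,
\]
where $Q_\cA$ and $Q_\cD$ are symmetric bilinear maps and
\[
L=-i\omega(D)E,\qquad E=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad Ku=\big(\beta h\,g(D)\partial_xB_\mu v,\,0\big).
\]
The operator $L$ is skew-adjoint on every $H^k$. Since $h|\xi|g(\xi)\sech(h\xi)\jb\xi^k\leq Ch^{-1/2}(1+h^{-k})$, we have
\begin{equation}\label{K}
|Kw|_k\leq C\beta|w|_0,\qquad k\geq0 .
\end{equation}

For $Q=Q_\cA$ or $Q_\cD$, we define the symbol $q$ by
\[
\widehat{Q(u,w)}(\xi')=\int_{\eta+\xi=\xi'}q(\eta,\xi)[\hat u(\eta)]\,\hat w(\xi)\,d\eta .
\]
It is a $2\times2$ matrix that depends linearly on its argument $y\in\mathbb C^2$. Let $\vartheta_j$, $g_j$, $\omega_j$ be the values of $\tanh(h\,\cdot)$, $g$, $\omega$ at $\eta$ for $j=0$, at $\xi$ for $j=1$, and at $\xi+\eta$ for $j=2$. From \eqref{transport} and \eqref{dispersive} we read
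\[
q_\cA=-\frac{i\kappa}2\begin{pmatrix}g_2\omega_1(1-\vartheta_0^2)y_2&g_2\omega_0(1-\vartheta_1^2)y_1\\0&3(\xi+\eta)y_2\end{pmatrix},
\]
\[
q_\cD=-\frac{i\kappa}2\begin{pmatrix}d_{11}y_2&d_{12}y_1\\-\omega_0\omega_1(\vartheta_0+\vartheta_1)y_1&(\xi\vartheta_1^2+\eta\vartheta_0^2)y_2\end{pmatrix},
\]
with
\begin{align*}
d_{11}&=g_2\omega_1(\vartheta_0^2-\vartheta_1\vartheta_2)+2\eta(1-\vartheta_0\vartheta_2)g_2/g_1,\\
d_{12}&=g_2\omega_0(\vartheta_1^2-\vartheta_0\vartheta_2)+2\xi(1-\vartheta_1\vartheta_2)g_2/g_0 .
\end{align*}
The principal parts of these symbols are
\begin{align*}
q_\cA^0&=-\tfrac{i\kappa}2\,\xi y_2\diag(1-\vartheta_0^2,\,3),\\
q_\cD^0&=-\tfrac{i\kappa}2\,\xi y_2\diag(\vartheta_0^2-1,\,1)-\tfrac{i\kappa}2|\xi|^{1/2}\omega_0y_1\begin{pmatrix}0&1-\vartheta_0\sgn\xi\\-1-\vartheta_0\sgn\xi&0\end{pmatrix}.
\end{align*}
They are the symbols of the operators
\begin{equation}\label{P}
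\begin{aligned}
P_\cA(u)w&=-\tfrac\kappa2\diag(Jv,3v)w_x,\\
P_\cD(u)w&=-\tfrac\kappa2\diag(-Jv,v)w_x+\tfrac\kappa2\zeta_x\begin{pmatrix}0&-1\\1&0\end{pmatrix}|D|^{1/2}w+\tfrac{i\kappa}2(\cH\zeta_x)E\sgn(D)|D|^{1/2}w .
\end{aligned}
\end{equation}
Since $\vartheta_0$ and $\omega_0$ are odd in $\eta$, both principal parts satisfy
\begin{equation}\label{skew}
q^0(\eta,\xi)[y]^*=-q^0(-\eta,\xi)[\bar y].
\end{equation}

\begin{lemma}\label{symbol}
For both bilinear maps and all $\xi,\eta\in\R$,
\[
|q-q^0|\leq C\emu\jb\eta|y|,\qquad |q|\leq C\emu(\jb\eta+\jb\xi)|y| .
\]
\end{lemma}

\begin{proof}
Suppose first that $|\eta|\leq|\xi|/2$, and write $\equiv$ for equality up to $O(|\eta|+h^{-1})$. By \eqref{g},
\[
|g_2-g_1|\leq|\eta|/g_1,\qquad |g_1-|\xi|^{1/2}|\leq h^{-1/2},\qquad |\omega_1-|\xi|^{1/2}\sgn\xi|\leq h^{-1/2}.
\]
Therefore
\[
g_2\omega_1\equiv\xi,\qquad g_2\omega_0\equiv|\xi|^{1/2}\omega_0,\qquad \omega_0\omega_1\equiv|\xi|^{1/2}\omega_0\sgn\xi,\qquad \eta g_2/g_1\equiv0 .
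\]
Moreover $|\vartheta_1-\sgn\xi|+|\vartheta_2-\sgn\xi|\leq4e^{-h|\xi|}$ and $g_2/g_0\leq C(1+h|\xi|)^{1/2}$. As $|\xi|(1+h|\xi|)^{1/2}e^{-h|\xi|}\leq C/h$, we may replace $\vartheta_1$ and $\vartheta_2$ by $\sgn\xi$ in every entry. This turns $q$ into $q^0$, with an error $O(\kappa(|\eta|+h^{-1})|y|)=O(\emu\jb\eta|y|)$. Both bounds follow in this region.

The symmetry of $Q$ then gives the second bound for $|\xi|\leq|\eta|/2$. If $|\eta|/2\leq|\xi|\leq2|\eta|$, then $g_2\leq C\min(g_0,g_1)$ and every entry is $O(\kappa|\eta||y|)$. Thus the second bound always holds. For $|\eta|\geq|\xi|/2$ it implies the first one, because $|q^0|\leq C\kappa|\eta||y|$ there.
\end{proof}

With Lemma \ref{young} and Young's inequality, we deduce that for $k\geq0$
\begin{gather}
|Q(u,w)|_k\leq C\emu\big(|u|_{k+1}|w|_{s_0-1}+|u|_{s_0-1}|w|_{k+1}\big),\label{bil}\\
|Q(u,w)-P(u)w|_0\leq C\emu|u|_{s_0}|w|_0 .\label{rem}
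\end{gather}

\begin{lemma}\label{energy}
Let $k\geq0$, let $u\in H^{k_*}$ be real and let $w\in H^{k+1}$. Then
\[
|\re(Q(u,w),w)_k|\leq C\emu|u|_{k_*}|w|_k^2,\qquad |(Q(u,u),u)_k|\leq C\emu|u|_{s_0}|u|_k^2 .
\]
\end{lemma}

\begin{proof}
Up to a constant factor, and with $\eta=\xi'-\xi$,
\[
(Q(u,w),w)_k=\iint\jb{\xi'}^{2k}q(\eta,\xi)[\hat u(\eta)]\hat w(\xi)\cdot\overline{\hat w(\xi')}\,d\xi\,d\xi'.
\]
On the symmetric set $\Gamma=\{2|\eta|\leq\min(|\xi|,|\xi'|)\}$, Lemma \ref{symbol} gives
\[
\jb{\xi'}^{2k}q(\eta,\xi)[y]=\jb\xi^k\jb{\xi'}^k\Big(q^0\big(\eta,\tfrac{\xi+\xi'}2\big)[y]+O(\emu\jb\eta|y|)\Big).
\]
By \eqref{skew} and $\hat u(-\eta)=\overline{\hat u(\eta)}$, the first term contributes a purely imaginary number. The second one contributes at most $C\emu|\jb\eta\hat u|_{L^1}|w|_k^2\leq C\emu|u|_{s_0}|w|_k^2$.

Outside $\Gamma$ we have $|\xi|,|\xi'|\leq3|\eta|$, so $|q|\leq C\emu\jb\eta|y|$. The classical product law $H^{k_*-1}\times H^k\to H^k$, applied to the functions with Fourier transforms $\jb\eta|\hat u|$ and $|\hat w|$, gives the first estimate.

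If $w=u$, the symmetry of $Q$ shows that the integral is twice the integral over $\{|\eta|\leq|\xi|\}$, a set that contains $\Gamma$. On this set $\jb{\xi'}^{2k}\leq C\jb\xi^k\jb{\xi'}^k$. Hence the part outside $\Gamma$ is also bounded by $C\emu|\jb\eta\hat u|_{L^1}|u|_k^2$.
\end{proof}

Let $G$ be one of the fields $\pm\cA$, $\pm\cD$, $\pm\cF$. By Lemma \ref{energy} and \eqref{K}, a solution of $\partial_tw=G'(u)w+\rho$ with values in $H^{k+1}$ satisfies
\begin{equation}\label{lin}
\frac d{dt}|w|_k\leq C\delta(1+|u|_{k_*})|w|_k+|\rho|_k .
\end{equation}
Since $G(u)-G(\tilde u)=G'(\frac{u+\tilde u}2)(u-\tilde u)$, this also applies to the difference of two exact or approximate solutions.

\begin{prop}\label{flow}
Let $u_0\in H^s$ be real, with $|u_0|_{s_0}\leq R$. There is $T_0=T_0(R,M)>0$ such that $\partial_tu=G(u)$ has a unique solution $u\in C([0,T_0/\delta];H^s)$ with datum $u_0$, and $|u(t)|_{s_0}\leq R+1$. If $u_0\in H^k$ with $k\geq0$, then, as long as the solution exists,
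\begin{equation}\label{tame}
|u(t)|_k\leq\exp\Big(C\delta\int_0^t(1+|u|_{s_0})\Big)|u_0|_k .
\end{equation}
\end{prop}

\begin{proof}
Solve the ordinary differential equation $\partial_tu_\lambda=\Pi_\lambda G(u_\lambda)$, with datum $\Pi_\lambda u_0$, in $\Pi_\lambda L^2$. By Lemma \ref{energy}, $u_\lambda$ satisfies \eqref{tame}. The case $k=s_0$ gives $T_0$, and the case $k=s$ gives a uniform bound in $H^s$. So $u_\lambda$ solves $\partial_tu=G(u)$ up to $O(\lambda^{1-s})$ in $L^2$. By \eqref{lin} with $k=0$, it converges in $C([0,T_0/\delta];L^2)$, hence in $C([0,T_0/\delta];H^{s_0})$. The limit is a solution and satisfies \eqref{tame}. Estimate \eqref{lin} gives uniqueness among solutions bounded in $H^s$. Finally, we apply Lemma \ref{tails} to $u(t)$ and to the solutions issued from $\Pi_\lambda u_0$. The high frequencies of $u(t)$ are small in $H^s$ uniformly in $t$, so $u$ is continuous in $H^s$.
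\end{proof}

Applying \eqref{lin} to difference quotients, one sees as usual that on $H^\infty$ the flows are smooth in time and along smooth curves of data, and that their differentials solve the linearized equations. We extend these differentials to complex functions by linearity.

\section{A splitting scheme}\label{s3}

\subsection{Stability}

Fix $T>0$. We call \emph{chain} a composition $\Psi$ of flows of the fields $\pm\cA,\pm\cD,\pm\cF$ whose total duration is at most $3T/\delta$. The \emph{orbit} of $u_0$ is the continuous path from $u_0$ to $\Psi u_0$ formed by all the intermediate states. Time steps will always satisfy $\tau\leq\min(1,T/M)$.

\begin{lemma}\label{stab}
Let $\Psi$ be a chain, and let $u_0,\tilde u_0\in H^s$.
\begin{enumerate}
\item[(i)] If both orbits are bounded by $R$ in $H^{s_0}$, then for $k\geq0$
\[
|\Psi u_0|_k\leq C|u_0|_k,\qquad |\Psi u_0-\Psi\tilde u_0|_k\leq C|u_0-\tilde u_0|_k,
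\]
and $|\Psi'(u_0)w|_k\leq C|w|_k$ when $u_0\in H^\infty$. The constant depends on $k,R,M,T$. In the last two estimates, if $k>0$, it also depends on a bound for the data in $H^{k+1}$.
\item[(ii)] Suppose that the orbit of $u_0$ is bounded by $R$ in $H^{s_0}$ and that $|u_0|_s,|\tilde u_0|_s\leq R'$. There is $c=c(R,R',M,T)>0$ such that, if $|u_0-\tilde u_0|_0\leq c$, the orbit of $\tilde u_0$ exists and is bounded by $R+1$ in $H^{s_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Estimates \eqref{lin} and \eqref{tame} involve the same norms for all the fields. We can therefore integrate them along the whole chain, which gives (i). For (ii), as long as the orbit of $\tilde u_0$ is bounded by $R+1$ in $H^{s_0}$, part (i) shows that the distance between the orbits is $O(c)$ in $L^2$ and $O(1)$ in $H^s$. By interpolation it is at most $1/2$ in $H^{s_0}$ when $c$ is small. Proposition \ref{flow} and a continuity argument conclude.
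\end{proof}

\subsection{The commutators}

We set $\cC=[\cA,\cD]$ and $\ad G=[L,G]$. Although $\cA$ and $\cD$ have order one, their bracket has order $3/2$, because their parts of order one are diagonal.

\begin{lemma}\label{brackets}
Let $k\geq0$ and $u\in H^\infty$ with $|u|_{s_0}\leq R$. With $C=C(k,R,M)$, we have
\begin{gather*}
|\cC(u)|_k\leq C\emu|u|_{k+3/2},\qquad |\ad^2\!\cA(u)|_k\leq C\emu|u|_{k+2},\\
|[\cA,\cC](u)|_k+\big|([\cD,\cC]+\ad^2\!\cA)(u)\big|_k\leq C\emu\delta|u|_{k+5/2}.
\end{gather*}
\end{lemma}

\begin{proof}
We first discard $K$, so that all terms are multilinear Fourier multipliers. Let $N_1\geq N_2\geq\cdots$ be the numbers $\jb{\xi_j}$, where the $\xi_j$ are the input frequencies, labelled in this order. We have
\[
\cC=-\ad\cA+\cC_3,\qquad \cC_3(u)=\tfrac12Q_\cA(u,Q_\cD(u,u))-\tfrac12Q_\cD(u,Q_\cA(u,u)).
\]
The symbols of $\ad\cA$ and $\ad^2\!\cA$ are $O(\emu N_1^{3/2})$ and $O(\emu N_1^2)$. We claim that the symmetrized symbol of $\cC_3$ is $O(\emu^2N_1^{3/2}N_2^{1/2})$.

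The terms in which $\xi_1$ is the argument of the outer operator are $O(\emu^2N_1N_2)$, which is enough. The remaining terms are a multiple of
\begin{equation}\label{pair}
q_\cA(\xi_2,\xi_1+\xi_3)\,q_\cD(\xi_3,\xi_1)-q_\cD(\xi_3,\xi_1+\xi_2)\,q_\cA(\xi_2,\xi_1)
\end{equation}
and of the same expression with the indices $2$ and $3$ exchanged. By Lemma \ref{symbol}, each factor in \eqref{pair} has the form $\xi_1\Delta(\eta)+O(\emu N_1^{1/2}N_2^{1/2})$. Here $\eta$ is its first frequency and $\Delta=\Delta_\cA$ or $\Delta_\cD$ is a diagonal matrix of size $O(\emu)$. Since $\Delta_\cA(\xi_2)$ and $\Delta_\cD(\xi_3)$ commute, the terms in $\xi_1^2$ cancel. The claim follows.

Replacing two input frequencies by their sum increases neither $N_1$ nor $N_2$ by more than a constant factor. So a further bracket multiplies these bounds by $CN_1$ if it is taken with $L$, and by $C\emu N_1$ if it is taken with a quadratic term. The symbols of $[\cA,\cC]$ and $[\cD,\cC]+\ad^2\!\cA$ are thus $O(\emu\delta N_1^{5/2}N_2^{1/2})$, and Lemma \ref{young} applies.

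It remains to consider the terms that contain $K$. Each of them also contains $Q_\cA$. Those of $\cC$ involve only one of the operators $L,Q_\cA,Q_\cD$, and those of the double brackets at most two. By \eqref{K} and \eqref{bil}, they are bounded by $C\emu\beta|u|_{k+1}$ and $C\emu\beta|u|_{k+2}$ respectively.
\end{proof}

\section{Error estimates}\label{s4}

\subsection{The local error estimate}

For a vector field $G$, let
\[
(\sA_tG)(u)=(\Phi_\cA^t)'(\Phi_\cA^{-t}u)\,G(\Phi_\cA^{-t}u),
\]
and define $\sD_tG$ in the same way with $\Phi_\cD$. Then $\partial_t\sA_tG=\sA_t[\cA,G]$ and $\partial_t\sD_tG=\sD_t[\cD,G]$.

\begin{prop}\label{local}
Let $u_0\in H^\infty$ with $|u_0|_{s_0}\leq R$, and let $0\leq t\leq\tau\leq\tau_0(R,M)$. The function $z(t)=\cY_2^tu_0$ satisfies $\partial_tz=\cF(z)+\rho$, where
\begin{equation}\label{defect}
\rho(t)=-\frac12\int_0^t(t-\theta)\Big(\tfrac12\sA_{(t-\theta)/2}[\cA,\cC]+\sA_{t/2}\sD_\theta[\cD,\cC]\Big)(z(t))\,d\theta .
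\end{equation}
For $k\geq0$,
\begin{equation}\label{rho}
|\rho|_k\leq C\emu\tau|u_0|_{k+3/2},\qquad |\rho|_k\leq C\emu\tau^2|u_0|_{k+5/2}.
\end{equation}
The constant depends on $k,R,M$ and, if $k>0$, on a bound for $|u_0|_{k+1}$.
\end{prop}

\begin{proof}
The chain rule gives $\partial_tz=(\frac12\cA+\sA_{t/2}\cD+\frac12\sA_{t/2}\sD_t\cA)(z)$. Since $\sA_{t/2}\cA=\cA$, the defect $\rho$ is the value at $z(t)$ of
\[
(\sA_{t/2}\cD-\cD)+\tfrac12\sA_{t/2}(\sD_t\cA-\cA)=\frac12\int_0^t\big(\sA_{(t-\theta)/2}\cC-\sA_{t/2}\sD_\theta\cC\big)\,d\theta .
\]
The integrand vanishes at $\theta=0$, and an integration by parts yields \eqref{defect}. In both integrals, a bracket is evaluated at a point of a chain of duration at most $2\tau$ issued from $u_0$, and is then transported by linearized flows. Lemmas \ref{stab} and \ref{brackets} give \eqref{rho}.
\end{proof}

\subsection{Global error estimate}

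We come to our main theorem. By Proposition \ref{flow}, its assumption on $U$ holds for some $T$ and $M$ as soon as $U_0\in X^s$. It also allows any longer time interval on which the solution remains bounded.

\begin{thm}\label{main}
Let $s>3/2$, $0\leq r\leq s$, $\sigma=s-r$ and $T>0$, and assume \eqref{hyp}. Let $U\in C([0,T/\delta];X^s)$ be a solution of \eqref{SX} with $|U(t)|_{X^s}\leq M$. There exist $\tau_0,C>0$, depending only on $r,s,M,T$, such that for $m\in\{1,2\}$, $0<\tau\leq\tau_0$ and $t_n\leq T/\delta$, the iterate $U_m^n$ is well defined and
\[
|U_m^n|_{X^s}\leq C,\qquad |U_m^n-U(t_n)|_{X^r}\leq C\tau^{\min(m,\,4\sigma/5)} .
\]
Furthermore, $\max_{t_n\leq T/\delta}|U_m^n-U(t_n)|_{X^s}\to0$ as $\tau\to0$.
\end{thm}

\begin{proof}
\emph{Step 1. The Strang method for regularized data.}
Set $k=\max(0,s-5/2)$ and $\gamma=\min(2,4s/5)$. Take $\lambda=\tau^{-4/5}$ if $s<5/2$, and any $\lambda\geq\tau^{-4/5}$ otherwise. Then $\tilde u_0=\Pi_\lambda u_0$ satisfies
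\[
|\tilde u_0|_s\leq M,\qquad |u_0-\tilde u_0|_0\leq M\lambda^{-s},\qquad \tau^2|\tilde u_0|_{k+5/2}\leq C\tau^\gamma .
\]
If $\tau_0$ is small, Lemma \ref{stab}(ii) shows that $\tilde u(t)=\Phi^t\tilde u_0$ exists on $[0,T/\delta]$ and is bounded by $M+1$ in $H^{s_0}$.

We prove by induction that $\tilde u^n=(\cY_2^\tau)^n\tilde u_0$ is bounded by $M+2$ in $H^{s_0}$. Suppose that this holds for all $j<n$. For $\tau_0$ small, the intermediate states up to step $n$ exist and are bounded by $M+3$ in $H^{s_0}$, by Proposition \ref{flow}. Lemma \ref{stab}(i) then bounds them by $C|\tilde u_0|_l$ in every $H^l$. Define a continuous function on $[0,t_n]$ by
\begin{equation}\label{z}
z(t)=\cY_2^{t-t_j}\tilde u^j,\qquad t_j\leq t\leq t_{j+1}.
\end{equation}
By Proposition \ref{local}, it solves $\partial_tz=\cF(z)+\rho$ with $|\rho|_k\leq C\emu\tau^\gamma$. Since $k_*\leq s$ and $\emu t_n\leq T$, estimate \eqref{lin} and Gronwall's lemma give
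\begin{equation}\label{reg}
|\tilde u^n-\tilde u(t_n)|_k\leq C\tau^\gamma,
\end{equation}
with $C$ independent of $n$. Interpolating with the bound in $H^s$, we obtain $|\tilde u^n-\tilde u(t_n)|_{s_0}\leq1$ for $\tau_0$ small. This closes the induction.

\emph{Step 2. The Strang method for $u_0$.}
By Lemma \ref{stab}, the numerical orbit of $u_0$ exists and is bounded in $H^s$, and
\[
|u_2^n-\tilde u^n|_0+|u(t_n)-\tilde u(t_n)|_0\leq C\lambda^{-s}.
\]
If $s<5/2$, the right-hand side is $C\tau^\gamma$. If $s\geq5/2$, we let $\lambda\to\infty$ in \eqref{reg}. In both cases $|u_2^n-u(t_n)|_k\leq C\tau^\gamma$, and $\gamma=4(s-k)/5$. Interpolation with the bound in $H^s$ gives the result for $k\leq r\leq s$. If $r<k$, then $\gamma=2$ and there is nothing more to prove.

\emph{Step 3. The Lie method.}
We use the identity
\[
(\cY_1^\tau)^n=\Phi_\cA^{\tau/2}(\cY_2^\tau)^n\Phi_\cA^{-\tau/2}.
\]
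By \eqref{bil}, $|\Phi_\cA^{\pm\tau/2}f-f|_{s-1}\leq C\emu\tau$ for $f$ in a bounded subset of $H^s$. Lemma \ref{stab}(ii) shows that the right-hand side of the identity is defined at $u_0$, with an orbit bounded in $H^s$. Lemma \ref{stab}(i) gives $|u_1^n-u_2^n|_{s-1}\leq C\emu\tau$. By interpolation,
\begin{equation}\label{conj}
|u_1^n-u_2^n|_r\leq C(\emu\tau)^{\min(1,\sigma)} .
\end{equation}
Together with Step 2, this proves the estimate for $m=1$.

\emph{Step 4. Convergence in $H^s$.}
By Lemma \ref{stab}, Lemma \ref{tails} applies to $u_m^n$ and to $u(t_n)$ with constants independent of $\tau$ and $n$. Their high frequencies are thus uniformly small in $H^s$, and convergence in $L^2$ implies convergence in $H^s$.
\end{proof}

\subsection{Dependence on the steepness}

The defect has size $\emu\tau^2$ and acts during a time $T/\delta$. The next result shows that its main part does not accumulate.

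\begin{thm}\label{steep}
Under the assumptions of Theorem \ref{main}, if $\sigma\geq3$, then
\[
|U_m^n-U(t_n)|_{X^r}\leq C\big(\emu\tau^m+\tau^{2\sigma-2}\big),\qquad m=1,2 .
\]
\end{thm}

\begin{proof}
By \eqref{conj} it suffices to treat $m=2$. By Lemma \ref{stab} and density we may assume that $u_0\in H^\infty$, provided the constants only involve $|u_0|_s$. Define $z$ by \eqref{z} from the iterates of $u_0$. It is bounded in $H^s$. Remainders below are measured in $H^r$.

\emph{Step 1. The main part of the defect.}
In \eqref{defect}, Lemma \ref{brackets} allows us to drop $[\cA,\cC]$ and to replace $[\cD,\cC]$ by $-\ad^2\!\cA$, at the cost $O(\emu\delta\tau^2)$. Next, for $|\theta|\leq\tau$, Duhamel's formula shows that $\Phi_\cA^\theta$ and $\Phi_\cD^\theta$ differ from the identity and from $e^{\theta L}$ by $O(\delta\tau)$ in $H^{s-1}$, on bounded subsets of $H^s$. The same holds for their differentials as operators from $H^{r+1}$ to $H^r$. On these subsets, $\ad^2\!\cA$ has size $O(\emu)$ in $H^{r+1}$ and is Lipschitz from $H^{r+2}$ to $H^r$ with constant $O(\emu)$. Since $s\geq r+3$, we may thus replace $\sA_{t/2}\sD_\theta$ by the operator $e^{\theta\ad}$, given by $(e^{\theta\ad}G)(u)=e^{\theta L}G(e^{-\theta L}u)$. We obtain
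\[
\rho(t)=\rho_0(t)(z(t))+O(\emu\delta\tau^2),
\]
where the quadratic field $\rho_0(t)$ is $\tau$-periodic in $t$ and, for $0\leq t<\tau$,
\[
\rho_0(t)=\frac12\int_0^t(t-\theta)e^{\theta\ad}\ad^2\!\cA\,d\theta=\tfrac12(e^{t\ad}-1-t\ad)\cA .
\]

\emph{Step 2. A corrector.}
In a basis that diagonalizes $E$, the operator $\ad$ multiplies each entry of a bilinear symbol by $i\Omega$, where $\Omega=\pm\omega(\xi+\eta)\pm\omega(\xi)\pm\omega(\eta)$. Thus $|\Omega|\leq CN_1^{1/2}$, with $N_1=\max(\jb\xi,\jb\eta)$. Split $\rho_0=\rho^\flat+\rho^\sharp$ according to whether $|\tau\Omega|\leq1$ or $|\tau\Omega|>1$. The symbol of $\rho^\sharp$ is bounded by
\[
C\emu N_1|\tau\Omega|^{2\sigma-2}\leq C\emu\tau^{2\sigma-2}N_1^\sigma,
\]
so $\rho^\sharp(z)=O(\emu\tau^{2\sigma-2})$. Define, entry by entry,
\[
\cR(t)=(1-e^{i\tau\Omega})^{-1}\int_{t-\tau}^te^{i(t-t')\Omega}\rho^\flat(t')\,dt' .
\]
This quadratic field maps real functions to real functions, is continuous in $t$, and solves $\partial_t\cR=[L,\cR]+\rho^\flat$. The symbol of $\rho^\flat$ is $O(\emu N_1\tau^2\Omega^2)$, so that of $\cR$ is bounded by
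\begin{equation}\label{R}
C\emu\tau^2|\Omega|N_1\mathbf 1_{|\tau\Omega|\leq1}\leq C\emu\min(\tau^2N_1^{3/2},\,\tau N_1).
\end{equation}

\emph{Step 3. The corrected solution.}
By \eqref{R}, $\tilde z=z-\cR(t)(z)$ is bounded in $H^{s-1}\subset H^{r_*}$, and $|\tilde z-z|_{r+1}\leq C\emu\tau^2$. Moreover
\[
\partial_t\tilde z=\cF(z)-L\cR(z)+\big(\rho-\rho^\flat(z)\big)-\cR'(z)\big(\cF(z)-Lz+\rho\big).
\]
By \eqref{K} and \eqref{bil}, the first two terms add up to $\cF(\tilde z)+O(\delta\emu\tau^2)$. By the same estimates and the first bound in \eqref{rho}, $\cF(z)-Lz+\rho$ has size $O(\delta)$ in $H^{r+3/2}$. Hence the last term is $O(\delta\emu\tau^2)$ by \eqref{R}. Altogether,
\[
\partial_t\tilde z=\cF(\tilde z)+O\big(\delta\emu\tau^2+\emu\tau^{2\sigma-2}\big).
\]
Estimate \eqref{lin} on $[0,t_n]$ gives $|\tilde z-u|_r\leq C(\emu\tau^2+\tau^{2\sigma-2})$, and the result follows.
\end{proof}

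\section{Optimality of the rates}\label{s5}

We now fix $\varepsilon>0$, $\mu>0$, $\beta\geq0$ and $b\in L^\infty$; then \eqref{hyp} holds for some $M$. We also fix $s>3/2$, $0\leq r\leq s$ and $\sigma=s-r$. Let $\mathcal B$ be a closed ball of real data in $H^s$, centered at $0$. Choose $T_*>0$ as in Proposition \ref{flow}, so that the solutions with data in $\mathcal B$ are uniformly bounded in $H^s$ on $[0,T_*]$. Let $\tau_0$ be given by Theorem \ref{main}. These choices depend on $b$ only through the bound $|b|_{L^\infty}\leq M$. For $\tau\leq\tau_0$, set
\[
\err_m(\tau,u_0)=\max_{t_n\leq T_*}|u_m^n-u(t_n)|_r,\qquad \alpha_m=\min(m,4\sigma/5).
\]

\begin{thm}\label{sharp}
Let $m\in\{1,2\}$.
\begin{enumerate}
\item[(i)] For every $\alpha>\alpha_m$ and every $\varrho>0$,
\[
\tau^{-\alpha}\sup\big\{\err_m(\tau,u_0):u_0\in\mathcal B\cap H^\infty,\ |u_0|_s\leq\varrho\big\}\longrightarrow\infty\quad\text{as }\tau\to0 .
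\]
\item[(ii)] The set of $u_0\in\mathcal B$ such that $\err_m(\tau,u_0)=O(\tau^\alpha)$ for some $\alpha>\alpha_m$ is meagre in $\mathcal B$.
\end{enumerate}
\end{thm}

In this section, constants may depend on all the fixed objects, but not on $\tau$, $\lambda$ or the number of steps.

\subsection{A degenerate solution}

We first construct a solution whose two characteristic speeds agree to high order at the origin, while $Jv$ does not vanish there.

\begin{lemma}\label{degenerate}
Let $\nu\geq5$ be an integer. There are real data $\bar u_0\in H^\infty$, arbitrarily small in $H^s$, whose solution $\bar u$ satisfies $J\bar v(0,0)\neq0$, $|\kappa\cH\bar\zeta_x(0,0)|\leq1$ and, for small $t\geq0$ and all $x$,
\begin{equation}\label{flat}
|\bar v(t,x)|\leq C(t^\nu+x^2),\qquad |\bar\zeta_x(t,x)|\leq C(t^\nu+|x|).
\end{equation}
\end{lemma}

\begin{proof}
For $0\leq j\leq\nu$ and $l\in\{0,1\}$, the number $\partial_t^j\partial_x^lv(0,0)$ is a polynomial function of $u_0\in H^\infty$ without constant term. Its linear part is
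\[
\ell_{jl}(u_0)=\partial_x^l\big[(L+K)^ju_0\big]_2(0).
\]
We claim that these forms and $\ell(u_0)=Jv_0(0)$ are linearly independent over $\R$.

The form $\ell$ is continuous on $L^2$. So are the contributions of $K$, because $K$ maps $H^{-k}$ to $H^k$ for every $k$. Up to such terms, $\ell_{jl}$ is the integral of $(i\xi)^l(-i\omega)^j$ against $\hat v_0$ if $j$ is even, and against $\hat p_0$ if $j$ is odd. A relation $c\ell+\sum c_{jl}\ell_{jl}=0$ therefore forces the function
\[
\sum_j(c_{j0}+i\xi c_{j1})(-i\omega(\xi))^j
\]
to be in $L^2$, the sum being taken either over even $j$ or over odd $j$. Now $\omega^2-\xi$ decays exponentially as $\xi\to+\infty$. After dividing by $-i\omega$ in the odd case, we find a polynomial in $\xi$ that must vanish. Its real and imaginary parts give $c_{jl}=0$. Then $c=0$, and the claim is proved.

Choose a finite dimensional space of real $H^\infty$ data on which these forms are coordinates. The inverse function theorem provides arbitrarily small data in this space with $J\bar v(0,0)\neq0$ and $\partial_t^j\partial_x^l\bar v(0,0)=0$ for $j\leq\nu$, $l\leq1$. Smallness ensures $|\kappa\cH\bar\zeta_x(0,0)|\leq1$, and Taylor's formula gives the bound on $\bar v$. At $x=0$, the second equation of \eqref{SX} reads
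\[
\big(1-\tfrac\kappa2\cH\bar\zeta_x\big)\bar\zeta_x=-\partial_t\bar v-\tfrac\kappa2\bar v\,(3-\cH^2)\bar v_x=O(t^\nu),
\]
which gives the bound on $\bar\zeta_x$.
\end{proof}

\subsection{Wave packets}

Fix $\nu$ and $\bar u_0\in\mathcal B$ as in Lemma \ref{degenerate}. For small $\tau$, define $\lambda$, $\phi$ and $\be$ by
\[
\tau=\lambda^{-5/4+1/\nu},\qquad \phi(x)=\lambda^{1/4}e^{i\lambda x}e^{-\lambda x^2},\qquad \be=(1,1).
\]
Then $\tau\lambda\to0$, the norm $|\phi|_0$ is constant, and $|\phi|_k\leq C_k\lambda^k$ for every real $k$.

\begin{lemma}\label{packet}
For small $\tau$, there exist $n$ with $t_n\leq\lambda^{-1/\nu}$, and $\Theta\in\R$, such that
\[
\big((\cY_2^\tau)^n\big)'(\bar u_0)\,\phi\be-(\Phi^{t_n})'(\bar u_0)\,\phi\be=2e^{i\Theta}\phi\be+o(1)\quad\text{in }L^2 .
\]
\end{lemma}

\begin{proof}
Remainders are measured in $L^2$. We call \emph{packet} a function $\psi=\lambda^{1/4}e^{i\lambda x}f(\lambda^{1/2}x)$, where $f$ may vary but stays in a bounded subset of the Schwartz space. If $\psi$ is a packet, so are $\lambda^{-1}\psi_x$ and $\lambda^{1/2}x\psi$. The symbols $|\xi|^{1/2}$, $|\xi|^{1/2}\sgn\xi$ and $\omega(\xi)$ differ from $\lambda^{1/2}$ by at most $C(1+\lambda^{-1/2}|\xi-\lambda|)$. So each of them maps $\psi$ to $\lambda^{1/2}\psi+O(1)$.

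\emph{Step 1. The linearized fields.}
Fix $j$ with $t_j\leq\lambda^{-1/\nu}$ and put
\[
a(x)=\tfrac\kappa2J\bar v(t_j,x),\qquad a_j=a(0),\qquad c_j=1-\tfrac\kappa2\cH\bar\zeta_x(t_j,0).
\]
By \eqref{flat}, at time $t_j$ the three functions $\bar v\psi_x$, $\lambda^{1/2}\bar\zeta_x\psi$ and $\lambda^{1/2}(\cH\bar\zeta_x-\cH\bar\zeta_x(t_j,0))\psi$ are $O(1)$. Hence \eqref{K}, \eqref{P} and \eqref{rem} give, for $u=\bar u(t_j)$ and any packet $\psi=(\psi_1,\psi_2)$,
\begin{equation}\label{model}
\begin{aligned}
\cA'(u)\psi&=-(a\partial_x\psi_1,0)+O(1),\\
\cD'(u)\psi&=(a\partial_x\psi_1,0)-i\lambda^{1/2}c_jE\psi+O(1).
\end{aligned}
\end{equation}
By \eqref{bil} and $\tau\lambda\leq1$, this remains true if $|u-\bar u(t_j)|_2\leq C\tau$. Since $\bar u$ is smooth, Theorem \ref{main} shows that this covers all the states of the exact and numerical orbits of $\bar u_0$ between steps $j$ and $j+1$.

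\emph{Step 2. One time step.}
For $|\theta|\leq\tau/2$, the function $\phi_\theta(x)=\phi(x-\theta a(x))$ is a packet, because $|\theta|\lambda\leq1$. Direct computations give
\[
\partial_\theta\phi_\theta=-a\partial_x\phi_\theta+O(1),\qquad \phi_\theta=e^{-i\lambda a_j\theta}\phi+O(\tau\lambda^{1/2}).
\]
For $0\leq t\leq\tau$, let
\[
z_\pm(t)=1-i\lambda^{1/2}c_j\int_0^te^{\pm i\lambda a_j(\tau/2-t')}dt'=1+O(\tau\lambda^{1/2}).
\]
The two final values are equal:
\[
z_\pm(\tau)=1-i\tau\lambda^{1/2}c_j\sinc(\tau\lambda a_j/2),\qquad \sinc y=\frac{\sin y}y .
\]
On the three substeps of the Strang method, consider successively
\begin{align*}
&(\phi_t,\ \phi),&&0\leq t\leq\tau/2,\\
&\big(z_+(t)\phi_{\tau/2-t},\ z_-(t)\phi\big),&&0\leq t\leq\tau,\\
&z_+(\tau)\,(\phi_{t-\tau/2},\ \phi),&&0\leq t\leq\tau/2 .
\end{align*}
They form a continuous path from $\phi\be$ to $z_+(\tau)\phi\be$. By \eqref{model}, they solve the corresponding linearized equations up to $O(1+\tau\lambda)=O(1)$. Let $\bar u^j=(\cY_2^\tau)^j\bar u_0$. Using \eqref{lin} and $(\tau\lambda^{1/2})^2\leq\tau$, we get
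\[
(\cY_2^\tau)'(\bar u^j)\,\phi\be=\exp\big(-i\tau\lambda^{1/2}c_j\sinc(\tau\lambda a_j/2)\big)\phi\be+O(\tau).
\]
For the exact flow, the two transport terms in \eqref{model} cancel. The approximate solution $e^{-it\lambda^{1/2}c_j}\phi\be$ gives
\[
(\Phi^\tau)'(\bar u(t_j))\,\phi\be=\exp(-i\tau\lambda^{1/2}c_j)\phi\be+O(\tau).
\]

\emph{Step 3. The phase shift.}
The linearized chains are uniformly bounded on $L^2$, by Lemma \ref{stab}. After $n$ steps with $t_n\leq\lambda^{-1/\nu}$, the remainders therefore add up to $O(t_n)=o(1)$. The two phases differ by
\[
\sum_{j<n}\tau\lambda^{1/2}c_j\big(1-\sinc(\tau\lambda a_j/2)\big).
\]
Uniformly in $j$, each term equals $(1+o(1))c_0a_0^2\tau^3\lambda^{5/2}/24$, and $c_0a_0^2>0$. This increment tends to $0$, since $\tau^3\lambda^{5/2}=\lambda^{-5/4+3/\nu}$. On the other hand, the sum over all $t_j\leq\lambda^{-1/\nu}$ is of order $\lambda^{-1/\nu}\tau^2\lambda^{5/2}=\lambda^{1/\nu}$, which tends to infinity. We can thus choose $n$ so that the phase difference is $\pi+o(1)$.
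\end{proof}

\begin{prop}\label{rough}
Let $\nu\geq5$ and $\varrho>0$. There is $c>0$ such that, for every small $\tau$, some $u_0\in\mathcal B\cap H^\infty$ with $|u_0|_s\leq\varrho$ satisfies
\[
\err_2(\tau,u_0)\geq c\,\tau^{\sigma/(5/4-1/\nu)} .
\]
\end{prop}

\begin{proof}
Take $u_0=\bar u_0+\gamma\lambda^{-s}\re(\phi\be)$, where $\bar u_0$ and $\gamma>0$ are small and independent of $\tau$. Let $n$ be as in Lemma \ref{packet}, and let $\Psi$ be $(\cY_2^\tau)^n$ or $\Phi^{t_n}$. By Lemma \ref{stab} and interpolation, the difference $w$ between the orbits of $u_0$ and $\bar u_0$ satisfies $|w|_k\leq C\lambda^{k-s}$ for $0\leq k\leq s$. It solves the equations linearized along the orbit of $\bar u_0$, with source terms of the form $\frac12Q(w,w)$. By \eqref{bil},
\[
|Q(w,w)|_0\leq C|w|_1|w|_{s_0-1}\leq C\lambda^{s_0-2s}=o(\lambda^{-s}).
\]
Hence, by \eqref{lin},
\[
\Psi u_0-\Psi\bar u_0=\gamma\lambda^{-s}\big(\re(\Psi'(\bar u_0)\phi\be)+o(1)\big)\quad\text{in }L^2 .
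\]
Let $e$ and $\bar e$ be the errors of the Strang method at step $n$ for the data $u_0$ and $\bar u_0$. Lemma \ref{packet} gives
\[
e-\bar e=\gamma\lambda^{-s}\big(\re(2e^{i\Theta}\phi\be)+o(1)\big).
\]
We take the scalar product with $\phi\be$. We have $\int\phi^2\to0$ and $|(\bar e,\phi\be)_0|\leq|\bar e|_{s+1}|\phi\be|_{-s-1}\leq C\lambda^{-s-1}$. It follows that $|(e,\phi\be)_0|\geq c\lambda^{-s}$. As $|\phi|_{-r}\leq C\lambda^{-r}$, we conclude that $|e|_r\geq c\lambda^{-\sigma}$, which is the claimed bound.
\end{proof}

\subsection{Smooth data}

We also have to check that the classical orders cannot be exceeded.

\begin{prop}\label{smooth}
Let $m\in\{1,2\}$. There are data $u_0\in H^\infty$, arbitrarily small in $H^s$, such that $\err_m(\tau,u_0)\geq c\tau^m$ for some $c>0$ and all small $\tau$.
\end{prop}

\begin{proof}
Let $u_0\in\mathcal B\cap H^\infty$. Its iterates $u^j=u_m^j$ are bounded in every $H^k$. Taylor's formula, or \eqref{defect} if $m=2$, gives
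\[
\cY_m^\tau u^j-\Phi^\tau u^j=\tau^{m+1}\mathcal E_m(u^j)+O(\tau^{m+2})\quad\text{in }H^1,
\]
where $\mathcal E_1=\frac12\cC$ and $\mathcal E_2=-\frac1{24}[\cA,\cC]-\frac1{12}[\cD,\cC]$. By \eqref{lin}, the errors $e^j=u^j-u(t_j)$ satisfy $|e^j|_1\leq Ct_j\tau^m$. In $L^2$ we have
\[
\Phi^\tau u^j-\Phi^\tau u(t_j)=e^j+O(\tau|e^j|_1),\qquad \mathcal E_m(u^j)=\mathcal E_m(u_0)+O(t_j).
\]
Summing over $j<n$, we obtain $e^n=t_n\tau^m\mathcal E_m(u_0)+O(t_n^2\tau^m)$. If $\mathcal E_m(u_0)\neq0$, the result follows by taking $t_n$ close to a small fixed time.

Since $\mathcal E_m$ is a polynomial, it remains to see that its quadratic part is not zero. With $L_b=L+K$, this part is a nonzero multiple of the $m$-th derivative at $t=0$ of $e^{-tL_b}\cA(e^{tL_b}u_0)$. We compute it in the original unknowns, at $U_0=(\zeta,0)$ with $0\neq\zeta\in H^\infty$. Then $e^{tL_b}U_0=(\zeta+O(t^2),-t\zeta_x+O(t^3))$, and
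\[
e^{-tL_b}\cA(e^{tL_b}U_0)=\frac\kappa2\Big(t\,\zeta_xJ\zeta_x,\ t^2\partial_x\big(\zeta_xJ\zeta_x-\tfrac32\zeta_x^2\big)\Big)+O(t^3).
\]
As $0<J\leq1$, the function $\zeta_xJ\zeta_x$ has a positive integral and $\zeta_xJ\zeta_x-\frac32\zeta_x^2$ has a negative one. So neither the coefficient of $t$ nor that of $t^2$ vanishes.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

\emph{Part} (i). If $\alpha>m$, we apply Proposition \ref{smooth}. Otherwise $4\sigma/5<\alpha\leq m$. Decreasing $r$ slightly if $r=s$, we may assume that $\sigma>0$. Choose $\nu\geq5$ so large that $\alpha'=\sigma/(5/4-1/\nu)<\alpha$. For $m=2$, Proposition \ref{rough} concludes. For $m=1$ we have $\alpha'<\min(1,\sigma)$, so by \eqref{conj} the same lower bound holds for the Lie method.

\emph{Part} (ii). We indicate the bottom by a superscript. Suppose that $u_{0,j}\in\mathcal B$ converges weakly to $u_0$, and that $b_j\to b_\infty$ weakly-$*$ with $|b_j|_{L^\infty}\leq M$. We claim that, for fixed $\tau$,
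\begin{equation}\label{lsc}
\err_m^{b_\infty}(\tau,u_0)\leq\liminf_j\err_m^{b_j}(\tau,u_{0,j}).
\end{equation}
Indeed, consider any of the flows involved. The solutions $u_j$ are bounded in $H^s$ and uniformly Lipschitz in time with values in $H^{s-1}$. A subsequence converges weakly in $H^s$ at each time. Then $\zeta_j$, $v_j$ and their images by $\cH$, $\cH^2$ and $\sech(hD)$ converge in $C^1_{\rm loc}$, by the compact Sobolev embedding. All the products in the equations, including $b_j\sech(hD)v_j$, converge weakly in $L^2$. The limit thus solves the equation with bottom $b_\infty$, and it is identified by uniqueness. Applying this to the exact flow and to each substep, we obtain \eqref{lsc} from the weak lower semicontinuity of the norm.

Since $\err_m$ is bounded, the set in (ii) is contained in a countable union of sets
\[
F=\{u_0\in\mathcal B:\ \err_m^b(\tau,u_0)\leq C_0\tau^\alpha\text{ for all }\tau\leq\tau_0\},\qquad \alpha>\alpha_m .
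\]
Each $F$ is closed by \eqref{lsc}. Suppose that $F$ contains a closed ball of $H^s$, with center $u_0$ and radius $\varrho$. Choose $x_j\to\infty$ such that $b_j=b(\cdot+x_j)$ has a weak-$*$ limit $b_\infty$. Part (i), for the bottom $b_\infty$, gives $\tau\leq\tau_0$ and $w_0\in\mathcal B$ with $|w_0|_s\leq\varrho$ and $\err_m^{b_\infty}(\tau,w_0)>C_0\tau^\alpha$. But $u_0+w_0(\cdot-x_j)\in F$, so after a translation
\[
\err_m^{b_j}\big(\tau,u_0(\cdot+x_j)+w_0\big)\leq C_0\tau^\alpha .
\]
As $u_0(\cdot+x_j)$ converges weakly to $0$, this contradicts \eqref{lsc}. Hence $F$ has empty interior in $\mathcal B$. \qed

\begin{remark}
The restriction $s>3/2$ is imposed by the scheme. The second equation of \eqref{transport} is the Burgers equation, and smooth data that are arbitrarily small in $H^{3/2}$ can have arbitrarily large negative slopes. They break in arbitrarily short times, so the transport step has no classical solution on a time interval common to a ball of $X^{3/2}$.
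\end{remark}

\appendix
\section{}

We first record the multilinear estimates used above. As before, $N_1\geq N_2$ are the two largest of the numbers $\jb{\xi_j}$.

\begin{lemma}\label{young}
Let $k,\gamma\geq0$, and let $\mathcal M$ be an $n$-linear Fourier multiplier, $n\geq2$. If its symbol is bounded by $N_1^\gamma N_2$, then
\[
|\mathcal M(u,\dots,u)|_k\leq C|u|_{k+\gamma}|u|_{s_0}^{n-1}.
\]
If $n=2$ and its symbol is bounded by $N_1^\gamma$, then
\[
|\mathcal M(u,w)|_k\leq C\big(|u|_{k+\gamma}|w|_{s_0-1}+|u|_{s_0-1}|w|_{k+\gamma}\big).
\]
\end{lemma}

\begin{proof}
The output frequency is $O(N_1)$. We apply Young's inequality, with the factor of highest frequency in $L^2$ and the others in $L^1$, and we use $|\hat f|_{L^1}\leq C|f|_{s_0-1}$.
\end{proof}

The second lemma is a form of the argument of \cite{BS,ABITZ}.

\begin{lemma}\label{tails}
Let $u_0\in H^s$ and $f\in L^2$. Suppose that for every dyadic $\lambda\geq\lambda_0\geq1$ there is $f_\lambda$ such that
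\[
|f-f_\lambda|_0\leq C_0|u_0-\Pi_\lambda u_0|_0,\qquad |f_\lambda|_{s+1}\leq C_0|\Pi_\lambda u_0|_{s+1}.
\]
Then, for dyadic $\Lambda\geq\lambda_0$, we have $|f-\Pi_\Lambda f|_s\leq C_0\,\varphi(\Lambda)$, where $\varphi$ depends only on $u_0$ and $s$ and tends to $0$ at infinity.
\end{lemma}

\begin{proof}
Writing $f=(f-f_\lambda)+f_\lambda$, we get $|(\Pi_{2\lambda}-\Pi_\lambda)f|_s\leq CC_0c_\lambda$, where
\[
c_\lambda=\lambda^s|u_0-\Pi_\lambda u_0|_0+\lambda^{-1}|\Pi_\lambda u_0|_{s+1}.
\]
By Fubini's theorem, the sum of $c_\lambda^2$ over dyadic $\lambda\geq1$ is at most $C|u_0|_s^2$. We take $\varphi(\Lambda)=C(\sum_{\lambda\geq\Lambda}c_\lambda^2)^{1/2}$.
\end{proof}

\end{document}
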